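\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sub}{\subseteq}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{question}[theo]{Question}
\numberwithin{equation}{section}

\title[Strongly weakly $\cK$-analytic Banach spaces]{Quotients of strongly weakly $\cK$-analytic Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 46B26, 46B50. Secondary: 54H05}

\keywords{Weakly $\cK$-analytic Banach space; weakly countably determined Banach space; weakly compactly generated Banach space; weakly precompact set; Talagrand compact}

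\begin{document}

\begin{abstract}
A Banach space is strongly weakly $\cK$-analytic (SWKA) if there is an upper semicontinuous map from $\N^\N$ to its weakly compact subsets such that every weakly compact set lies in one of the values. Allowing any separable metrizable space in place of $\N^\N$ gives the strongly weakly countably determined (SWCD) spaces. We prove that a Banach space is weakly $\cK$-analytic if and only if it is a quotient of an SWKA space. Consequently, an SWKA space need not embed into a weakly compactly generated space, which settles a problem left open by Mercourakis and Stamati. It need not even embed into a space generated by a weakly precompact set. We also construct an SWCD space which is not weakly $\cK$-analytic. Finally, we show that some weakly countably determined spaces are not quotients of SWCD spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Banach space and $M$ be a metrizable space. An {\em usco map} from $M$ to $X$ assigns to each $t\in M$ a non-empty weakly compact set $F(t)\sub X$, in such a way that $\{t\in M: F(t)\sub V\}$ is open whenever $V\sub X$ is weakly open. If the values of some such map cover $X$, we say that $X$ is an {\em usco image} of~$M$. The usco images of $\N^\N$ are the {\em weakly $\cK$-analytic} ({\em WKA}) spaces, and the usco images of separable metrizable spaces are the {\em weakly countably determined} ({\em WCD}) spaces. These classes go back to Talagrand~\cite{tal1} and Va\v{s}\'ak~\cite{vas}. They are related to the weakly compactly generated ({\em WCG}) spaces by the implications
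\begin{equation}\label{eqn:chain}
	\text{subspace of a WCG space}\ \Longrightarrow\ \text{WKA}\ \Longrightarrow\ \text{WCD},
\end{equation}
and Talagrand proved that neither of them can be reversed \cite{tal1,tal2}.

Each of these properties has a strong form, in which one has to capture all weakly compact sets rather than all points. Thus, $X$ is {\em strongly weakly compactly generated} ({\em SWCG}) if there is a weakly compact set $K\sub X$ such that, for every $\eps>0$, each weakly compact subset of $X$ lies in $nK+\eps B_X$ for some $n\in\N$. This notion is due to Schl\"uchtermann and Wheeler~\cite{sch-whe}. The strong forms of the other two properties were introduced by Mercourakis and Stamati~\cite{mer-sta} and by Kampoukos and Mercourakis~\cite{kam-mer1}, respectively:

\begin{defi}\label{defi:strong}
A Banach space $X$ is {\em strongly weakly countably determined (SWCD)} if there is an usco map $F$ from a separable metrizable space $M$ to $X$ such that every weakly compact subset of $X$ is contained in $F(t)$ for some $t\in M$. If one can take $M=\N^\N$, then $X$ is {\em strongly weakly $\cK$-analytic (SWKA)}.
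\end{defi}

Subspaces of SWCG spaces are SWKA \cite{mer-sta}. Both conditions of Definition~\ref{defi:strong} are restrictive, even for separable spaces. A separable SWKA space without copies of $\ell_1$ has a weakly Polish unit ball~\cite{mer-sta}. A separable space without copies of $\ell_1$ is SWCD exactly when its dual is separable, and $C(K)$ is SWCD exactly when the compact space $K$ is countable~\cite{kam-mer1}.

The position of the two classes with respect to \eqref{eqn:chain} was left open in \cite{mer-sta,kam-mer1,kam-mer2}: {\em is every SWKA space isomorphic to a subspace of a WCG space? Is every SWCD space at least WKA?} The closest result that we know of is positive. Kampoukos and Mercourakis \cite[Theorem~2.18]{kam-mer2} showed that $X$ embeds into a WCG space provided that, for each $\eps>0$, there are countably many $\eps$-relatively weakly compact sets such that every weakly compact subset of $X$ lies in one of them. (A bounded set is $\eps$-relatively weakly compact if its weak$^*$-closure in $X^{**}$ is contained in $X+\eps B_{X^{**}}$.)

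We answer both questions in the negative. For the first one, the reason is that the difference between WKA and SWKA spaces disappears on passing to quotients:

\begin{theo}\label{theo:main}
A Banach space is WKA if and only if it is isometric to a quotient of an SWKA space. The latter can be chosen weakly sequentially complete.
\end{theo}

Section~\ref{section:tools} contains two tools. The first is a sufficient condition for being SWKA or SWCD, which asks that weak compactness be detected by the uniform decay of certain seminorms (Lemma~\ref{lem:system}). The second is a way of building spaces in which this can be checked (Proposition~\ref{pro:construction}). Our strategy is to enlarge a given norm by an $\ell_1$-sum of localized seminorms. This destroys so many weakly compact sets that the remaining ones can be parametrized.

In Section~\ref{section:SWKA} we prove Theorem~\ref{theo:main} and deduce a characterization of Talagrand compacta (Corollary~\ref{cor:compacta}). We then give an explicit SWKA space which does not embed into any space generated by a weakly precompact set (Theorem~\ref{theo:notWPG}).

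Section~\ref{section:SWCD} deals with SWCD spaces. We construct one which is not WKA (Theorem~\ref{theo:notWKA}). In the opposite direction, every SWCD space is an usco image of a coanalytic set (Theorem~\ref{theo:coanalytic}). Together with a result of Avil\'es~\cite{avi}, this shows that the analogue of Theorem~\ref{theo:main} for WCD spaces is false (Corollary~\ref{cor:WCD}).

\subsubsection*{Notation and terminology}

Scalars are real throughout, subspaces are closed, and operators are bounded and linear. The closed unit ball of $X$ is $B_X$. A set $L\sub X$ is {\em weakly precompact} if each sequence in $L$ has a weakly Cauchy subsequence. A bounded sequence $(x_k)$ is an {\em $\ell_1$-sequence with constant $\kappa>0$} if $\|\sum_k a_kx_k\|\geq\kappa\sum_k|a_k|$ for all finitely supported scalar sequences $(a_k)$. A weakly precompact set contains no such sequence.

For an usco map $F$ on $M$ and $K\sub M$ we put $F(K):=\bigcup_{t\in K}F(t)$. This set is weakly compact when $K$ is compact. To check that a map $F$ with non-empty weakly compact values is usco, it is enough to show that, whenever $t_k\to t$ and $x_k\in F(t_k)$, the sequence $(x_k)$ has a weak cluster point in $F(t)$. The composition of an usco map with an operator is usco.

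We let $\N=\{1,2,\dots\}$. The set of finite sequences in $\N$, including the empty one, is $\N^{<\N}$, and $2^{<\N}$ is its analogue for $\{0,1\}$. The length of $s$ is $|s|$, the set of infinite sequences extending $s$ is $[s]$, and $\sigma|n$ consists of the first $n$ terms of~$\sigma$. The indicator function of a set $B$ is $\chi_B$, and $e_\gamma:=\chi_{\{\gamma\}}$. For analytic and coanalytic sets we refer to~\cite{kec}.

\section{Detecting weak compactness by seminorms}\label{section:tools}

\subsection{Tail systems}\label{subsection:systems}

We shall use the following known property of $\ell_1$-sums, for which we refer to \cite[Lemma~3.18]{rod}: {\em if $L$ is a weakly precompact subset of $(\bigoplus_{i\in\N}X_i)_{\ell_1}$, then $\sum_{i>m}\|x_i\|\to0$ as $m\to\infty$, uniformly for $(x_i)\in L$.} It is convenient to restate it in terms of seminorms.

\begin{lem}\label{lem:tails}
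Let $(p_i)_{i\in\N}$ be seminorms on a Banach space $X$ such that $\sum_i p_i\leq c\|\cdot\|$ for some $c>0$. Then $\sum_{i>m}p_i\to0$ as $m\to\infty$, uniformly on each weakly precompact subset of~$X$.
\end{lem}
\begin{proof}
Let $X_i$ be the completion of $X/\ker p_i$ under $p_i$. The canonical map $X\to(\bigoplus_i X_i)_{\ell_1}$ is an operator, so it preserves weak precompactness.
\end{proof}

\begin{defi}\label{defi:system}
Let $X$ be a Banach space and $\cD$ be a family of non-increasing sequences of continuous seminorms on $X$, all of whose terms belong to one countable set $P$. A set $L\sub X$ is {\em $\cD$-small} if every sequence $(p_m)\in\cD$ tends to $0$ uniformly on~$L$. We call $\cD$ a {\em tail system} on $X$ if:
\begin{enumerate}
\item[(i)] every weakly precompact subset of $X$ is $\cD$-small;
\item[(ii)] every bounded $\cD$-small subset of $X$ is relatively weakly compact.
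\end{enumerate}
\end{defi}

Although $P$ is countable, the family $\cD$ need not be.

\begin{lem}\label{lem:system}
A Banach space $X$ with a tail system $\cD$ is weakly sequentially complete and SWCD. If $\cD$ is countable, then $X$ is SWKA.
\end{lem}
\begin{proof}
Weakly precompact subsets of $X$ are relatively weakly compact, so $X$ is weakly sequentially complete. Consider the separable metrizable space
$$
	M:=\Big\{(r,t)\in[0,\infty)\times[0,\infty)^P:\ \inf_m t(p_m)=0\text{ for all }(p_m)\in\cD\Big\}
$$
and define
$$
	F(r,t):=\{x\in X:\ \|x\|\leq r\text{ and }p(x)\leq t(p)\text{ for all }p\in P\}.
$$
The set $F(r,t)$ contains $0$ and is closed, convex, bounded and $\cD$-small. Hence it is weakly compact. If $L\neq\emptyset$ is weakly compact, put $r:=\sup_{x\in L}\|x\|$ and $t(p):=\sup_{x\in L}p(x)$. Then $(r,t)\in M$ and $L\sub F(r,t)$.

To see that $F$ is usco, let $(r_k,t_k)\to(r,t)$ in $M$ and $x_k\in F(r_k,t_k)$. The sequence $(x_k)$ is bounded. Given $(p_m)\in\cD$ and $\eps>0$, choose $m$ with $t(p_m)<\eps$. Then $p_m(x_k)<\eps$ for all but finitely many $k$. Since $(p_m)$ decreases pointwise to $0$, a larger $m$ works for every $k$. Thus $\{x_k:k\in\N\}$ is $\cD$-small, and $(x_k)$ has a weak cluster point. This point belongs to $F(r,t)$, because continuous seminorms are weakly lower semicontinuous.

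If $\cD$ is countable, then $M$ is a non-empty $G_\delta$ subset of a Polish space. So there is a continuous surjection $\phi:\N^\N\to M$, and $F\circ\phi$ shows that $X$ is SWKA.
\end{proof}

\begin{lem}\label{lem:sum}
If each of the Banach spaces $X_n$, $n\in\N$, has a countable tail system $\cD_n$, then so does $(\bigoplus_n X_n)_{\ell_1}$.
\end{lem}
\begin{proof}
Let $R_n$ be the $n$-th coordinate projection. Let $\cD$ consist of the sequences $(p_m\circ R_n)_m$, for $n\in\N$ and $(p_m)\in\cD_n$, together with the sequence $(\sum_{n>m}\|R_n(\cdot)\|)_m$. Weakly precompact sets are $\cD$-small by Lemma~\ref{lem:tails} and the assumption. If $L$ is bounded and $\cD$-small, then each $R_n(L)$ is relatively weakly compact. Moreover, for every $\eps>0$, the set $L$ lies within distance $\eps$ of $R_1(L)\times\dots\times R_m(L)\times\{0\}\times\cdots$ for some $m$. By Grothendieck's lemma, $L$ is relatively weakly compact.
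\end{proof}

\subsection{A class of function spaces}\label{subsection:construction}

Given a set $\Gamma$ and a non-empty set $H\sub[0,1]^\Gamma$, we write
$$
	|x|_H:=\sup_{h\in H}\sum_{\gamma\in\Gamma}h(\gamma)|x(\gamma)|\in[0,\infty]
	\qquad(x\in\R^\Gamma).
$$
Compactness in $[0,1]^\Gamma$ refers to the product topology.

\begin{pro}\label{pro:construction}
Let $(H_i)_{i\in\N}$ be non-empty compact subsets of $[0,1]^\Gamma$ such that $\sum_i|e_\gamma|_{H_i}=1$ for all $\gamma\in\Gamma$. Then there exist a Banach space $X$ of real functions on $\Gamma$ and $c>0$ such that:
\begin{enumerate}
\item[(i)] $B_{\ell_1(\Gamma)}\sub B_X$, and $\sum_i|x|_{H_i}\leq c\|x\|_X$ for all $x\in X$.
\item[(ii)] For each $\eps>0$ there is $r>0$ such that every $x\in B_X$ can be written as $x=u+v$ with $\|u\|_{\ell_1(\Gamma)}\leq r$ and $\sum_i|v|_{H_i}\leq\eps$.
\item[(iii)] A set $L\sub B_X$ is relatively weakly compact provided that:
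\begin{enumerate}
\item[(a)] $\sum_{i>m}|x|_{H_i}\to0$ as $m\to\infty$, uniformly for $x\in L$;
\item[(b)] for each $h\in\bigcup_i H_i$ and $\eps>0$ there is a finite set $G\sub\Gamma$ such that $\sum_{\gamma\notin G}h(\gamma)|x(\gamma)|\leq\eps$ for all $x\in L$.
\end{enumerate}
\end{enumerate}
\end{pro}

The proof relies on the interpolation method of Davis, Figiel, Johnson and Pe\l czy\'nski \cite[Lemma~1]{dfjp}, which we recall.

\begin{lem}[Davis, Figiel, Johnson, Pe\l czy\'nski]\label{lem:DFJP}
Let $W$ be a non-empty bounded absolutely convex subset of a Banach space $Z$, and let $\|\cdot\|_n$ be the gauge of $2^nW+2^{-n}B_Z$. Then
$$
	X:=\Big\{x\in Z:\ \|x\|_X:=\Big(\sum_{n\in\N}\|x\|_n^2\Big)^{1/2}<\infty\Big\}
$$
is a Banach space with $W\sub B_X$. The inclusion $J:X\to Z$ is an operator and $(J^{**})^{-1}(Z)=X$.
\end{lem}

The last equality implies that a bounded set $L\sub X$ is relatively weakly compact in $X$ whenever it is so in~$Z$. Indeed, in that case $J^{**}$ maps the weak$^*$-closure of $L$ into $Z$.

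\begin{proof}[Proof of Proposition~\ref{pro:construction}]
Let $H:=\{\sum_i h_i: h_i\in H_i\}\sub[0,1]^\Gamma$. At each $\gamma$ these series are dominated by $\sum_i|e_\gamma|_{H_i}$. Therefore $H$ is a continuous image of $\prod_i H_i$, and so it is compact. Moreover,
$$
	\|x\|_\infty\leq|x|_H=\sum_i|x|_{H_i}\leq\|x\|_{\ell_1(\Gamma)}.
$$
Let $Z$ be the closure of $\ell_1(\Gamma)$ in the Banach space $\{x\in\R^\Gamma:|x|_H<\infty\}$, normed by $|\cdot|_H$. Finitely supported functions are dense in $Z$, and every element of $Z$ has countable support. Apply Lemma~\ref{lem:DFJP} to $W:=B_{\ell_1(\Gamma)}$. The resulting space $X$ satisfies~(i). It also satisfies~(ii), since $B_X\sub 2^{n+1}W+2^{1-n}B_Z$ for all $n\in\N$.

Suppose that $L\sub B_X$ satisfies (a) and (b). By the remark above and the Eberlein-\v{S}mulian theorem, it suffices to show that every sequence $(x_k)$ in $L$ has a subsequence which converges weakly in~$Z$. The $x_k$ are uniformly bounded and countably supported, so we may assume that they converge pointwise to some $x\in\R^\Gamma$.

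We first check that $x\in Z$. Given $\eps>0$, write $x_k=u_k+v_k$ as in~(ii). A subsequence of $(u_k)$ converges pointwise to some $u$. By Fatou's lemma, $u\in\ell_1(\Gamma)$ and $|x-u|_H\leq\eps$. Hence $x\in Z$.

Next, fix $h=\sum_i h_i\in H$ and $\eps>0$. Using (a), and then (b) for finitely many of the $h_i$, we find a finite set $G\sub\Gamma$ with $\sum_{\gamma\notin G}h(\gamma)|x_k(\gamma)|\leq\eps$ for all $k$. The same inequality holds for $x$. It follows that
\begin{equation}\label{eqn:pointwise}
	\lim_{k\to\infty}\sum_{\gamma\in\Gamma}h(\gamma)|x_k(\gamma)-x(\gamma)|=0
	\quad\text{for every }h\in H.
\end{equation}
The formula $\widehat y(h,\theta):=\sum_\gamma\theta(\gamma)h(\gamma)y(\gamma)$ defines a linear isometry $y\mapsto\widehat y$ from $Z$ into $C(H\times[-1,1]^\Gamma)$. Here the continuity of $\widehat y$ is clear for finitely supported $y$, and follows in general by uniform approximation. By \eqref{eqn:pointwise}, the bounded sequence $(\widehat{x_k})$ converges pointwise to $\widehat x$. By the dominated convergence theorem it converges weakly, and so $x_k\to x$ weakly in~$Z$.
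\end{proof}

\section{Strongly weakly $\cK$-analytic spaces}\label{section:SWKA}

\subsection{Quotients}\label{subsection:quotients}

The main step towards Theorem~\ref{theo:main} is the following result.

\begin{pro}\label{pro:domination}
Let $\Gamma$ be a non-empty set, $\pi:\Gamma\to\N^\N$ be a map, and $H\sub[0,1]^\Gamma$ be a compact set with $|e_\gamma|_H=1$ for all $\gamma\in\Gamma$. Suppose that
\begin{equation}\label{eqn:finite}
	\{\gamma\in\pi^{-1}(K):\ h(\gamma)>\eps\}\ \text{ is finite}
\end{equation}
for every $h\in H$, every $\eps>0$ and every compact set $K\sub\N^\N$. Then there is a Banach space $X$ of real functions on $\Gamma$ such that:
\begin{enumerate}
\item[(i)] $X$ has a tail system consisting of a single sequence;
\item[(ii)] $B_{\ell_1(\Gamma)}\sub B_X$ and $|\cdot|_H$ is a continuous norm on $X$;
\item[(iii)] $\ell_1(\Gamma)$ is $|\cdot|_H$-dense in $X$.
\end{enumerate}
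\end{pro}
\begin{proof}
Enumerate $\N^{<\N}$ without repetitions as $\{s_i:i\in\N\}$. Put $\Gamma_s:=\pi^{-1}([s])$ for $s\in\N^{<\N}$, and
$$
	H_i:=\{2^{-|s_i|-1}h\chi_{\Gamma_{s_i}}:\ h\in H\}.
$$
Each $\gamma$ belongs to $\Gamma_s$ for exactly one $s$ of each length, so $\sum_i|e_\gamma|_{H_i}=1$. Let $X$ be the space given by Proposition~\ref{pro:construction}. The term corresponding to the empty sequence shows that
\begin{equation}\label{eqn:dominate}
	|x|_H\leq2\sum_i|x|_{H_i}\quad\text{for all }x\in\R^\Gamma.
\end{equation}
Thus (ii) and (iii) follow from parts (i) and (ii) of that proposition.

We claim that the seminorms $q_m:=\sum_{i>m}|\cdot|_{H_i}$ form a tail system. By Lemma~\ref{lem:tails}, they tend to $0$ uniformly on weakly precompact sets. Conversely, suppose that $q_m\to0$ uniformly on a bounded set $L$. We may assume that $L\sub B_X$, and we only have to verify condition~(b) of Proposition~\ref{pro:construction}. Every element of $\bigcup_iH_i$ is dominated by an element of $H$, so it suffices to do this for $h\in H$.

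Fix $h\in H$ and $\eps>0$. For each $n\in\N$ choose $m_n$ such that $q_{m_n}\leq 2^{-2n-1}\eps$ on $L$, and let $E_n:=\N^n\cap\{s_1,\dots,s_{m_n}\}$. Then
$$
	\sum_{s\in\N^n\setminus E_n}|x\chi_{\Gamma_s}|_H\leq2^{n+1}q_{m_n}(x)\leq2^{-n}\eps
	\quad\text{for all }x\in L.
$$
The set $K:=\{\sigma\in\N^\N:\sigma|n\in E_n\text{ for all }n\in\N\}$ is compact. The complement of $\pi^{-1}(K)$ is covered by the sets $\Gamma_s$ with $s\in\N^n\setminus E_n$ and $n\in\N$. Therefore
\begin{equation}\label{eqn:outside}
	\sum_{\gamma\notin\pi^{-1}(K)}h(\gamma)|x(\gamma)|\leq\eps\quad\text{for all }x\in L.
\end{equation}
Let $r$ correspond to $\eps$ as in Proposition~\ref{pro:construction}(ii). By \eqref{eqn:finite}, the set
$$
	G:=\{\gamma\in\pi^{-1}(K):\ h(\gamma)>\eps/r\}
$$
is finite. Given $x\in L$, write $x=u+v$ as in Proposition~\ref{pro:construction}(ii). By \eqref{eqn:dominate},
$$
	\sum_{\gamma\in\pi^{-1}(K)\setminus G}h(\gamma)|x(\gamma)|
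	\leq\frac{\eps}{r}\|u\|_{\ell_1(\Gamma)}+|v|_H\leq3\eps.
$$
Adding \eqref{eqn:outside}, we obtain $\sum_{\gamma\notin G}h(\gamma)|x(\gamma)|\leq4\eps$ for all $x\in L$. This proves~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
SWKA spaces are WKA, and quotients of WKA spaces are WKA. For the converse, let $Y\neq\{0\}$ be a WKA space, and let $F$ be an usco map from $\N^\N$ to $Y$ whose values cover~$Y$.

{\em Step 1: an operator with dense range.} Every WCD space has a Markushevich basis \cite{vas} (see also \cite{haj-alt}). That is, there is a biorthogonal system $(y_\gamma,y_\gamma^*)_{\gamma\in\Gamma}$ in $Y\times Y^*$ such that the $y_\gamma$ span a dense linear subspace of $Y$ and the $y_\gamma^*$ separate the points of $Y$. We normalize so that $\|y_\gamma\|=1$. Choose $\pi(\gamma)\in\N^\N$ with $y_\gamma\in F(\pi(\gamma))$, and put
$$
	H:=\big\{(|y^*(y_\gamma)|)_{\gamma\in\Gamma}:\ y^*\in B_{Y^*}\big\}.
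$$
This set is compact and $|e_\gamma|_H=1$ for all $\gamma$.

Condition \eqref{eqn:finite} holds by a standard argument (cf.\ \cite{fab-alt}). Otherwise, there would be $y^*\in B_{Y^*}$, $\eps>0$, a compact set $K\sub\N^\N$ and distinct $\gamma_k\in\pi^{-1}(K)$ with $|y^*(y_{\gamma_k})|>\eps$ for all $k\in\N$. The sequence $(y_{\gamma_k})$ lies in $F(K)$, so it has a weak cluster point $y$. Then $|y^*(y)|\geq\eps$, while $y_\gamma^*(y)=0$ for all $\gamma$, which is impossible.

Let $X$ be the space given by Proposition~\ref{pro:domination}. For $x\in\ell_1(\Gamma)$ we have $\|\sum_\gamma x(\gamma)y_\gamma\|\leq|x|_H$. By parts (ii) and (iii) of that proposition, the map $x\mapsto\sum_\gamma x(\gamma)y_\gamma$ extends to an operator $T:X\to Y$. Its range contains every $y_\gamma$, so it is dense.

{\em Step 2: a quotient map.} We use a familiar renorming device. For $n\in\N$, let $X_n$ be $X$ with the equivalent norm $\|Tx\|+\frac1n\|x\|_X$. Tail systems are not affected by renorming. By Lemmas~\ref{lem:sum} and~\ref{lem:system}, the space $E:=(\bigoplus_nX_n)_{\ell_1}$ is SWKA and weakly sequentially complete. Define
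$$
	Q:E\to Y,\qquad Q((x_n)_{n\in\N}):=\sum_{n\in\N}Tx_n,
$$
so that $\|Q\|\leq1$. If $x\in X$ and $\|Tx\|<1$, then $x\in B_{X_n}$ for large $n$, and so $Tx\in Q(B_E)$. Thus $Q(B_E)$ is dense in $B_Y$. It follows that $Q$ maps the open unit ball of $E$ onto that of $Y$, and $Y$ is isometric to $E/\ker Q$.
\end{proof}

Recall that a compact Hausdorff space $K$ is {\em Talagrand compact} if $C(K)$ is WKA. Weak$^*$-compact subsets of the dual of a WKA space are Talagrand compact~\cite{tal1}.

\begin{cor}\label{cor:compacta}
A compact Hausdorff space is Talagrand compact if and only if it is homeomorphic to a weak$^*$-compact subset of the dual of an SWKA space.
\end{cor}
\begin{proof}
If $K$ is Talagrand compact, Theorem~\ref{theo:main} gives a quotient map $Q$ from an SWKA space onto $C(K)$. Then $t\mapsto Q^*\delta_t$ is the required embedding. The converse has just been recalled.
\end{proof}

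\subsection{Weakly precompact generation}\label{subsection:WPG}

A quotient of a subspace of a WCG space is again a subspace of a WCG space. Hence Theorem~\ref{theo:main} and Talagrand's example \cite{tal1} already yield an SWKA space which does not embed into a WCG space. Applying Proposition~\ref{pro:domination} directly to the family of sets used by Talagrand, we get a stronger conclusion.

\begin{theo}\label{theo:notWPG}
There is a weakly sequentially complete SWKA space which is not isomorphic to a subspace of any Banach space generated by a weakly precompact set.
\end{theo}
\begin{proof}
Both the family and the category argument below come from \cite{tal1}. Let $\Gamma:=\N^\N$ and let $\pi$ be the identity. Call $B\sub\Gamma$ {\em admissible} if there is $n\in\N$ such that any two distinct elements of $B$ differ for the first time at coordinate $n$. A set is admissible if and only if all its subsets with at most three elements are. Hence $H:=\{\chi_B:B\text{ is admissible}\}$ is compact. Singletons are admissible, and an admissible set meets each compact subset of $\N^\N$ in a finite set. So Proposition~\ref{pro:domination} applies. By Lemma~\ref{lem:system}, the resulting space $X$ is weakly sequentially complete and SWKA.

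Suppose that $S:X\to V$ is an isomorphic embedding, where $V$ is the closed linear span of a weakly precompact set $C$. The absolutely convex hull of a weakly precompact set is weakly precompact, by a theorem of Stegall \cite[Addendum]{ros}, so we may assume that $C$ is absolutely convex. Choose $\kappa>0$ such that $\|Sx\|\geq\kappa|x|_H$ for all $x\in X$. The sets $M_n:=nC+\frac{\kappa}{2}B_V$, $n\in\N$, cover $V$. None of them contains an $\ell_1$-sequence with constant $\kappa$, since otherwise $nC$ would contain one with constant $\frac{\kappa}{2}$.

By the Baire category theorem, there are $n\in\N$ and $s\in\N^{<\N}$ such that the closure of $\{\sigma\in\Gamma:Se_\sigma\in M_n\}$ contains $[s]$. For each $i\in\N$ pick $\sigma_i\in[s]$ with $\sigma_i(|s|+1)=i$ and $Se_{\sigma_i}\in M_n$. The set $\{\sigma_i:i\in\N\}$ is admissible, so $(Se_{\sigma_i})$ is an $\ell_1$-sequence with constant $\kappa$ in $M_n$. This is a contradiction.
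\end{proof}

\section{Strongly weakly countably determined spaces}\label{section:SWCD}

\subsection{An example which is not weakly $\cK$-analytic}\label{subsection:notWKA}

Here we use an uncountable tail system to prove:

\begin{theo}\label{theo:notWKA}
There is a weakly sequentially complete SWCD space which is not WKA.
\end{theo}

As in \cite{tal2,avi}, we start from a coanalytic set and a compact family of subsets of it which accumulate only outside the set. To control all weakly compact sets, we iterate the construction of this family.

Fix an analytic non-Borel set $A\sub2^\N$ and let $\Gamma:=2^\N\setminus A$. By Suslin's theorem, $\Gamma$ is not analytic. Give $\mathcal P(\N)$ the product topology. Its subspace of infinite sets is homeomorphic to $\N^\N$, so $A$ is the projection of a closed subset of the product of $2^\N$ and that subspace. Taking the closure in $2^\N\times\mathcal P(\N)$, we get a compact set $D$ such that
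\begin{equation}\label{eqn:A}
	A=\{z\in2^\N:\ (z,a)\in D\text{ for some infinite }a\sub\N\}.
\end{equation}
For $(z,a)\in D$ and $n\geq0$, let $U_n(z,a)$ be the set of all $w\in2^\N\setminus\{z\}$ such that $w|k=z|k$ for exactly $n$ elements $k$ of $a$. These sets are open, pairwise disjoint, and cover $2^\N\setminus\{z\}$. If $a$ is finite, only finitely many of them are non-empty.

Let $\cA_1$ be the family of subsets of $\Gamma$ with at most one element. Given $\cA_j$, let $\cA_{j+1}$ consist of all $B\sub\Gamma$ for which there is $(z,a)\in D$ such that
\begin{equation}\label{eqn:witness}
	B\cap U_n(z,a)\in\cA_j\quad\text{for every }n\geq0.
\end{equation}
By induction, each $\cA_j$ contains the singletons and is closed under taking subsets.

\begin{lem}\label{lem:families}
Let $j\in\N$. Then:
\begin{enumerate}
\item[(i)] $\{\chi_B:B\in\cA_j\}$ is compact;
\item[(ii)] for each $B\in\cA_j$, the set $B'$ of accumulation points of $B$ in $2^\N$ is a countable subset of $A$.
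\end{enumerate}
\end{lem}
\begin{proof}
Both statements are clear for $j=1$. Assume that they hold for $j$.

(i) Let $(B_\alpha)$ be a net in $\cA_{j+1}$ with $\chi_{B_\alpha}\to\chi_B$, and choose $(z_\alpha,a_\alpha)\in D$ satisfying \eqref{eqn:witness} for $B_\alpha$. After passing to a subnet, $(z_\alpha,a_\alpha)$ converges to some $(z,a)\in D$. Let $n\geq 0$ and let $G\sub B\cap U_n(z,a)$ be finite. Pick $m$ such that $w|m\neq z|m$ for all $w\in G$. Eventually we have
$$
	G\sub B_\alpha,\qquad z_\alpha|m=z|m,\qquad a_\alpha\cap\{1,\dots,m\}=a\cap\{1,\dots,m\}.
$$
For such $\alpha$ we get $G\sub B_\alpha\cap U_n(z_\alpha,a_\alpha)$, and so $G\in\cA_j$. By the inductive hypothesis, $B\cap U_n(z,a)\in\cA_j$. Hence $B\in\cA_{j+1}$.

(ii) Let $B$ and $(z,a)$ satisfy \eqref{eqn:witness}. The set $E:=\bigcup_n(B\cap U_n(z,a))'$ is a countable subset of $A$. Since the sets $U_n(z,a)$ are open, $B'\sub E\cup\{z\}$. If $a$ is infinite, then $z\in A$ by \eqref{eqn:A}. If $a$ is finite, then $B\setminus\{z\}$ is the union of finitely many sets $B\cap U_n(z,a)$, and so $B'=E$.
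\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:notWKA}]
Put $N_j(x):=\sup_{B\in\cA_j}\sum_{\gamma\in B}|x(\gamma)|$ for $x\in\R^\Gamma$. Apply Proposition~\ref{pro:construction} to the compact sets $H_j:=\{2^{-j}\chi_B:B\in\cA_j\}$. We obtain a space $X$ on which $\sum_j2^{-j}N_j\leq c\|\cdot\|_X$. Consider the countably many continuous seminorms
$$
	q_m:=\sum_{j>m}2^{-j}N_j,\qquad p_{j,s}(x):=N_j(x\chi_{\Gamma\cap[s]})
	\qquad(m,j\in\N,\ s\in2^{<\N}).
$$
Let $\cD$ consist of $(q_m)_m$ and of all sequences $(p_{j,z|m})_m$ with $j\in\N$ and $z\in A$.

{\em Step 1: every weakly precompact set $L\sub X$ is $\cD$-small.} For $(q_m)$ this is Lemma~\ref{lem:tails}. Fix $j\in\N$ and $z\in A$. Choose an infinite set $a$ with $(z,a)\in D$, and write $U_n:=\Gamma\cap U_n(z,a)$. If $B_n\in\cA_j$ for all $n\geq0$, then $\bigcup_n(B_n\cap U_n)\in\cA_{j+1}$. Therefore
$$
	\sum_{n\geq0}N_j(x\chi_{U_n})\leq N_{j+1}(x)\leq2^{j+1}c\|x\|_X\quad\text{for all }x\in X.
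$$
By Lemma~\ref{lem:tails}, the tails of this series tend to $0$ uniformly on $L$. Let $n_m$ be the number of elements of $a\cap\{1,\dots,m\}$, so that $n_m\to\infty$. Since $z\notin\Gamma$, we have $\Gamma\cap[z|m]\sub\bigcup_{n\geq n_m}U_n$. Hence
$$
	p_{j,z|m}(x)\leq\sum_{n\geq n_m}N_j(x\chi_{U_n}),
$$
and so $p_{j,z|m}\to0$ uniformly on $L$.

{\em Step 2: every $\cD$-small set $L\sub B_X$ is relatively weakly compact.} Condition~(a) of Proposition~\ref{pro:construction} holds by assumption. To verify~(b), fix $B\in\cA_j$ and $\eps>0$. By Lemma~\ref{lem:families}, $B'$ is a countable subset of $A$. Choose numbers $\eps_z>0$, for $z\in B'$, with sum at most $\eps$. Then choose $m_z\in\N$ such that $p_{j,z|m_z}\leq\eps_z$ on $L$. The set
$$
	G:=B\setminus\bigcup_{z\in B'}[z|m_z]
$$
has no accumulation point in the compact space $2^\N$, so it is finite. For $x\in L$ we have
$$
	\sum_{\gamma\in B\setminus G}|x(\gamma)|\leq\sum_{z\in B'}p_{j,z|m_z}(x)\leq\eps,
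$$
which gives (b).

Thus $\cD$ is a tail system. By Lemma~\ref{lem:system}, $X$ is weakly sequentially complete and SWCD.

{\em Step 3: $X$ is not WKA.} Here we follow the idea of \cite{tal2}. Suppose that the values of an usco map $F$ from $\N^\N$ to $X$ cover $X$. Let $C$ be the closure in $2^\N\times\N^\N$ of
$$
	\{(\gamma,\sigma)\in\Gamma\times\N^\N:\ e_\gamma\in F(\sigma)\}.
$$
The projection of $C$ to $2^\N$ is analytic and contains $\Gamma$. As $\Gamma$ is not analytic, there is $(z,\sigma)\in C$ with $z\in A$. Take $(\gamma_k,\sigma_k)\to(z,\sigma)$ with $e_{\gamma_k}\in F(\sigma_k)$. The set $L:=\{e_{\gamma_k}:k\in\N\}$ is contained in the image under $F$ of a compact set, so it is relatively weakly compact. However, for every $m$ we have $p_{1,z|m}(e_{\gamma_k})=1$ when $k$ is large. This contradicts Step~1.
\end{proof}

\subsection{A bound on the complexity}\label{subsection:complexity}

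The use of a coanalytic set in the previous example is no accident. Avil\'es \cite{avi} found a coanalytic bound for the spaces built from cofinal adequate families. The same bound holds for all SWCD spaces:

\begin{theo}\label{theo:coanalytic}
Every SWCD Banach space is an usco image of a coanalytic subset of $2^\N$.
\end{theo}
\begin{proof}
Let $X$ be SWCD, let $F$ and $M$ be as in Definition~\ref{defi:strong}, and let $\{O_n:n\in\N\}$ be a base of $M$. Define $\tau:X\to2^\N$ by declaring that $\tau(x)(n)=1$ if and only if $x\in F(O_n)$. Let $C$ be the closure of $\tau(X)$. Let $G$ be the set of all $z\in C$ such that every sequence $(x_k)$ in $X$ with $\tau(x_k)\to z$ is relatively weakly compact.

{\em Step 1: if $(y_k)$ is relatively weakly compact and $\tau(y_k)\to z$, then $z\in G$.} Choose $t\in M$ such that $F(t)$ contains every $y_k$. Then $z(n)=1$ whenever $t\in O_n$. Suppose that $\tau(x_k)\to z$. For each $n$ with $t\in O_n$, we have $x_k\in F(O_n)$ for all large $k$. Hence we can select $t_k\in M$ with $x_k\in F(t_k)$ and $t_k\to t$. It follows that $(x_k)$ is relatively weakly compact. In particular, constant sequences show that $\tau(X)\sub G$.

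{\em Step 2: $G$ is coanalytic.} For each $s\in2^{<\N}$ such that $[s]$ meets $\tau(X)$, choose $x_s\in X$ with $\tau(x_s)\in[s]$. Let $V$ be the separable subspace spanned by these vectors. If $z\in C$, then $\tau(x_{z|k})\to z$. By Step~1, $z\in G$ if and only if $\{x_{z|k}:k\in\N\}$ is relatively weakly compact. By Grothendieck's double limit criterion, this fails exactly when the set is unbounded, or there are $(k_i)\in\N^\N$ and $(f_m)\in(B_{V^*})^\N$ such that the two iterated limits of $f_m(x_{z|k_i})$ exist and differ. Both conditions define Borel subsets of the Polish space $C\times\N^\N\times(B_{V^*},w^*)^\N$. Hence $C\setminus G$ is analytic.

{\em Step 3: construction of the usco map.} For $z\in G$ and $m\in\N$ put
$$
	E_m(z):=\tau^{-1}([z|m]),\qquad
	\Phi(z):=\bigcap_{m\in\N}\overline{E_m(z)}^{\,w^*}\sub X^{**}.
$$
The sets $E_m(z)$ are non-empty and decrease with $m$. By the definition of $G$, every sequence with $x_m\in E_m(z)$ is relatively weakly compact. So $E_m(z)$ is bounded for large $m$, and $\Phi(z)$ is non-empty and weak$^*$-compact.

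We check that $\Phi(z)\sub X$, by the usual argument for the Eberlein-\v{S}mulian theorem. Suppose that $x^{**}\in\Phi(z)$ is at distance $2d>0$ from $X$. We can choose inductively $f_k\in B_{X^*}$ and $x_k\in E_k(z)$ such that
$$
	x^{**}(f_k)>d,\qquad f_k(x_i)=0\ \text{ for }i<k,\qquad f_i(x_k)>d\ \text{ for }i\leq k.
$$
Let $x\in X$ be a weak cluster point of $(x_k)$. Then $f_i(x)\geq d$ for all $i$. On the other hand, $x$ is in the closed linear span of $(x_k)$, so $f_i(x)\to0$. This is a contradiction.

Thus each $\Phi(z)$ is a weakly compact subset of $X$. If a weak$^*$-open set $O\sub X^{**}$ contains $\Phi(z)$, then by compactness it contains $\overline{E_m(z)}^{\,w^*}$ for some $m$. Hence it contains $\Phi(z')$ for all $z'\in G\cap[z|m]$. This shows that $\Phi$ is usco. Finally, $x\in\Phi(\tau(x))$ for every $x\in X$.
\end{proof}

\begin{cor}\label{cor:WCD}
There is a WCD Banach space which is not isomorphic to a quotient of any SWCD space.
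\end{cor}
\begin{proof}
Avil\'es \cite{avi} constructed a WCD Banach space which is not an usco image of any coanalytic subset of a Polish space. By Theorem~\ref{theo:coanalytic}, every quotient of an SWCD space is such an image.
\end{proof}

By Theorems~\ref{theo:main} and~\ref{theo:notWKA} and Corollary~\ref{cor:WCD}, the quotients of SWCD spaces form a class lying strictly between the WKA spaces and the WCD spaces. We have not identified this class.

\begin{question}\label{question:coanalytic}
Suppose that a Banach space is an usco image of a coanalytic set. Must it be a quotient of an SWCD space?
\end{question}

\end{document}
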